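# Remarks on Finite Precision and the Least Contextual Hidden-Variable Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**:

Boyle and Schafir argued that in Kent's finite-precision theory the value of a degenerate observable must sometimes depend on what is measured with it. We find how often this must happen, in any hidden-variable theory and at any precision. For a random projector of rank $k$ in dimension $d\to\infty$, the largest possible correlation between its values in two random contexts tends to $1/2$ if $k=1$, and to zero uniformly for $2\le k\le d-2$. It is asymptotic to $4\ln 2/\ln d$ for $k=2$ and to $(\ln d)^2/d$ for $k=d/2$. We give the exact asymptotics for all fixed ranks and all large ranks, and the exact exponent in between. Theories of Kent's type attain these bounds.

Kent [1], extending an idea of Meyer [2], showed that a dense set of projective decompositions of the identity can be given truth values, with one "true" projector in each. Clifton and Kent [3] added a distribution of truth values which yields the quantum probabilities. An apparatus of finite precision may then always be supposed to reveal a pre-existing value of some observable near the intended one.

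Whether this deserves to be called noncontextual has been much disputed; see [4] for a defence and a review. Boyle and Schafir [5] considered a degenerate observable $A$, measured together with either $B$ or $C$, and argued that in some cases the theory cannot give $A$ the same value both times. Mermin [6] stressed the discontinuity of the assignments. Appleby [7] proved that in three dimensions the discontinuities fill a region of positive measure. His lower bound is at most about one per cent, and he raised the question of higher dimensions.

Other quantitative results come from particular finite sets of observables [8–10]. Winter's examples [9] force some outcome to change with its context with probability about $0.047$ or $0.0138$, and every noncontextual assignment violates at least $5/17$ of the four-qubit Pauli contexts [10]. In the opposite direction, Simmons [11] bounded the fraction of projectors which need context-dependent values. Closest in method to what follows is the analysis of the Khot–Vishnoi game [12], which concerns a specially designed family of bases.

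Our purpose is to find the optimum when $A$, $B$ and $C$ are chosen at random. The failure which Boyle and Schafir located in some cases turns out to be typical. Unless $A$ has a one-dimensional eigenspace, its two values are asymptotically independent, however the theory is designed.

We begin with exact measurements. Let $A$ be an observable on $\mathbb C^d$ with two spectral projectors $P$ and $I-P$. Interchanging them if necessary, suppose $P$ has rank $k\le d/2$, and write
$$p=k/d,\qquad L=\ln d .$$
Let $B$ and $C$ be nondegenerate observables commuting with $A$, identified with their eigenbases. Choose $P$ at random. Given $P$, choose $B$ and $C$ independently, each by taking random orthonormal bases of the ranges of $P$ and $I-P$. Random projectors, rays and bases always have the unitarily invariant distribution.

A *rule* assigns to each basis $U=(u_1,\dots,u_d)$, measurably, probabilities $f_1(U),\dots,f_d(U)$ for its rays to be selected as true. The probability of a ray may depend on all the others, but not on the phases or the order of the list.¹ In a hidden-variable theory, a variable $\lambda$ independent of $(P,B,C)$ fixes a rule for $B$ and a rule for $C$, possibly the same one. All shared randomness is included in $\lambda$, so the two selections are otherwise independent.

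Let $v_B=1$ if the ray selected from $B$ lies in $P$, and $v_B=0$ otherwise, and define $v_C$ likewise. For one rule put $g(P)=\Pr[v_B=1\mid P]$. This has mean $p$, since the rays of $B$ lying in $P$ form a uniform $k$-subset. If the same rule is used for $C$, the covariance of the two values is $\operatorname{Var}g$. By the Cauchy–Schwarz inequality, two different rules cannot exceed the best single rule, and neither can an average over $\lambda$. The largest possible correlation coefficient is therefore
$$\rho(d,k)=\sup_{\text{rules}}\frac{\operatorname{Var}g}{p(1-p)},$$
and every theory satisfies
$$\Pr[v_B\ne v_C]\ \ge\ 2p(1-p)\,\bigl(1-\rho(d,k)\bigr).\tag{1}$$
Noncontextuality would require $\rho=1$. Our result is the following.

*Let $d\to\infty$ with $1\le k\le d/2$.*

*(a) For fixed $k$,*
$$\rho(d,k)\sim \frac{c_k}{L^{k-1}},\qquad c_k=\frac{k!}{2}\int_{-\infty}^{\infty}\frac{dy}{(y^2+\frac14)^{k-1}\cosh\pi y}.$$
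*In particular $c_1=1/2$ and $c_2=4\ln2$. Moreover $\rho(d,k)\le(c_2+o(1))/L$ uniformly for all $k\ge2$.*

*(b) If $k/L\to\kappa\in[0,\infty]$, then $\rho(d,k)=d^{-\gamma(\kappa)+o(1)}$, where $\gamma(\infty)=1$ and otherwise*
$$\gamma(\kappa)=\inf_{0\le r<1}\Big[\frac{1-r}{1+r}-\kappa\ln(1-r^2)\Big].$$

*(c) For fixed $\delta>0$, uniformly for $k\ge\delta L^2$,*
$$\rho(d,k)\sim\frac kd\big(e^{L^2/k}-1\big).$$

We first show that a single rule reaches all these values. Let $\psi$ be a complex Gaussian vector, normalised so that in every basis the numbers $X_i=|\langle u_i,\psi\rangle|^2$ are independent exponential variables of mean 1. The *nearest-ray rule* selects the largest $X_i$. It is familiar from local models of noisy entangled states [13].

By unitary invariance $\operatorname{Var}g$ is the same for every $\psi\ne0$, so we may average over $\psi$. Number the rays in $P$ first. Then $W=X_1+\dots+X_k$ depends only on $P$ and $\psi$. With $G(W)=\Pr[v_B=1\mid W]$, Jensen's inequality gives
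$$\rho\ \ge\ \mathbb E\,G^2/p-p .\tag{2}$$
The density of $W$ is $w^{k-1}e^{-w}/(k-1)!$. For $k\ge2$, given $W$, the difference $W-X_1$ has distribution function $(\theta/W)^{k-1}$ on $[0,W]$.

For $k=1$ we have $G=(1-e^{-W})^{d-1}$ and $\mathbb E\,G^2=1/(2d-1)$, which gives the lower bound $1/2-o(1)$. For fixed $k\ge2$,
$$G(W)\ge \frac{k(k-1)}{W^{k-1}}\int_0^{W/2}\theta^{k-2}(1-e^{\theta-W})^{d-k}\,d\theta .$$
Substitute $W=L-\ln s$ and apply Fatou's lemma to (2). This gives
$$\liminf L^{k-1}\rho\ \ge\ \frac1{k!}\int_0^\infty\Psi(s)^2ds,\qquad \Psi(s)=k(k-1)\int_0^\infty\theta^{k-2}e^{-se^\theta}d\theta .$$
The Mellin transform of $\Psi$ is $k!\,\Gamma(z)z^{1-k}$, and $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$. By Plancherel's theorem the right side is $c_k$. For $k=2$, direct integration gives $2\int_1^\infty\!\int_1^\infty[xy(x+y)]^{-1}dx\,dy=4\ln2$.

Next let $k/L\to\kappa\in(0,\infty)$ and fix $0<r<1$. By Stirling's formula, $W$ lies in $[L/r,L/r+1]$ with probability $d^{-1/r+\kappa-\kappa\ln(\kappa r)+o(1)}$. On this interval $G\ge(1-r)^k/e$, as one sees by requiring $X_1\ge L$ and $X_i<L$ for all $i>k$. Hence
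$$\mathbb E\,G^2/p\ \ge\ d^{\,1-1/r+\kappa+\kappa\ln[(1-r)^2/(\kappa r)]+o(1)} .$$
The infimum defining $\gamma$ is attained where $\kappa=(1-r)/(r(1+r))$. At that $r$ the exponent above is $-\gamma(\kappa)>-1$, as required. For $\kappa=0$ the same argument gives the exponent $1-1/r$, and we let $r\to1$.

For larger ranks, use $\langle\psi,(P-pI)\psi\rangle$, which has variance $dp(1-p)$. Averaging over which $k$ rays of the basis lie in $P$ shows that its covariance with $v_B$ is $p(1-p)\frac d{d-1}(\mathbb EX_*-1)$, where $X_*$ belongs to the selected ray. So any rule driven by $\psi$ has correlation at least
$$(\mathbb EX_*-1)^2/d .\tag{3}$$
For the nearest-ray rule $\mathbb EX_*=1+\frac12+\dots+\frac1d$. This gives the lower bound for $\kappa=\infty$, and for (c) when $L^2/k\to0$.

Passing to subsequences, it remains to treat $L^2/k\to\Lambda\in(0,\infty)$. Here $(W-k)/\sqrt k$ tends in law to $N(0,1)$. Given $v_B=1$, $W$ is the sum of $X_*$ and $k-1$ independent exponentials conditioned to lie below $X_*$. In probability $X_*/L\to1$ and $ke^{-X_*}\to0$, so the conditional limit is $N(\sqrt\Lambda,1)$. The likelihood ratio of the two laws of $W$ is $G/p$, and that of the two limits has mean square $e^\Lambda$. Applying Cauchy–Schwarz against bounded continuous functions gives $\liminf\mathbb E\,G^2/p^2\ge e^\Lambda$. With (2), this completes the lower bounds.

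To show that no rule does better we need some harmonic analysis. For a partition $\mu$ of $j$, let $[n]_\mu$ be the product of $(n+\text{column}-\text{row})$ over its boxes, and let $m_\mu$ be its number of standard tableaux. The Schur polynomial then satisfies $s_\mu(1^n)=m_\mu[n]_\mu/j!$. Call an operator $T$ on $(\mathbb C^d)^{\otimes j}$ *traceless* if contracting any upper index with any lower index gives zero. Norms of operators are Hilbert–Schmidt norms unless stated otherwise, and norms of functions are $L^2$ norms.

We use the following classical facts [14]. The square-integrable functions of a rank-$k$ projector form an orthogonal sum of inequivalent irreducible spaces $V_\mu$, one for each $\mu$ with at most $k$ rows. Each $h\in V_\mu$ is uniquely of the form
$$h(P)=\operatorname{tr}(TP^{\otimes j}),$$
where $T$ is traceless, commutes with permutations of the factors, and is supported on tensors of symmetry type $\mu$. We call $j=|\mu|$ the *degree*. The zonal function of $V_\mu$ is proportional to
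$$\Phi_\mu(x)=\frac{\det[\varphi_{l_a}(x_b)]_{a,b\le k}}{\prod_{a<b}(x_a-x_b)}=s_\mu(x)+\text{terms of lower degree}.$$
Here $l_a=\mu_a+k-a$, the $x_b$ are the eigenvalues of $PP'P$ on the range of $P$, and the $\varphi_l$ are the monic orthogonal polynomials for the weight $(1-x)^D$ on $[0,1]$, with $D=d-2k$.

We draw three consequences. The first is the known spectrum of the Radon transform [15].

*(I) The "step through rank $l$", from $P$ to a random rank-$l$ projector $Q\le P$ and then to a random rank-$k$ projector $P'\ge Q$, acts on $V_\mu$ as multiplication by*
$$\frac{[l]_\mu\,[d-k]_\mu}{[k]_\mu\,[d-l]_\mu}\ \ge0 .$$
*The "orthogonal step", to a random rank-$k$ projector orthogonal to $P$, acts as multiplication by $(-1)^j[k]_\mu/[d-k]_\mu$.*

Indeed, extend $h$ to all matrices by its formula. By Schur's lemma, its mean over the rank-$l$ subprojectors of a rank-$n$ projector $R$ is $h(R)[l]_\mu/[n]_\mu$. Tracelessness gives $h(X+cI)=h(X)$, and hence $h(I-X)=(-1)^jh(X)$. Apply the first identity directly for the downward and orthogonal moves, and to complements for the upward move.

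*(II) If $h(P)=\operatorname{tr}(TP^{\otimes j})$ is a sum of such functions of degree $j<k$, then*
$$\|h\|^2\ \ge\ \frac{j!\,\beta^{2j}(k-j)^j}{(d+j)^{2j}}\,\|T\|^2,\qquad \beta=\frac{d-k+j}{d+2j}\ge\frac12 .$$
*In degree one, $\|h\|^2=k(1-p)\|T\|^2/(d^2-1)$ for every $k$.*

By orthogonality it suffices to treat one $\mu$. Let $\Pi_\mu$ project onto the operators $T$ of type $\mu$. Schur's orthogonality relations give
$$\|h\|^2=\|T\|^2\,\|\Pi_\mu P^{\otimes j}\|^2/\dim V_\mu .$$
Tensors orthogonal to the traceless ones contribute only lower degrees. Comparing degree-$j$ terms in $\langle P^{\otimes j},P'^{\otimes j}\rangle=(\sum x_b)^j=\sum m_\mu s_\mu(x)$ therefore gives $\|\Pi_\mu P^{\otimes j}\|^2=m_\mu\Phi_\mu(1^k)$. The degree-one formula follows, because $\Phi_{(1)}=\sum x_b-k^2/d$.

In general, the Jacobi polynomials satisfy
$$\varphi_l(1)=\frac{(D+l)!^2}{D!\,(D+2l)!},\qquad \frac{\varphi_l^{(n)}(1)}{\varphi_l(1)}=\prod_{i=0}^{n-1}\frac{l(l+D+1)-i(i+D+1)}{D+1+i}.$$
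Thus the determinant becomes a Vandermonde determinant as $x\to1^k$. Up to a factor independent of $\mu$,
$$\Phi_\mu(1^k)\ \propto\ \prod_a\varphi_{l_a}(1)\prod_{a<b}(l_a-l_b)(l_a+l_b+D+1).$$
Divide by the same expression for $\Phi_\emptyset=1$. The differences $l_a-l_b$ give $s_\mu(1^k)$ by Weyl's formula, and the factors $l_a+l_b+D+1$ give at least 1. Also $\varphi_{l+1}(1)/\varphi_l(1)\ge\beta^2$ for $l<k+j$. Hence $\Phi_\mu(1^k)\ge\beta^{2j}s_\mu(1^k)$. Since $\dim V_\mu\le s_\mu(1^d)^2$, we get $\|h\|^2\ge j!\,\beta^{2j}[k]_\mu[d]_\mu^{-2}\|T\|^2$, which implies (II).

*(III) Let $T$ be traceless, let $w$ be any operator on $(\mathbb C^d)^{\otimes j}$, and put $Y=\operatorname{tr}(TU^{\otimes j}wU^{\dagger\otimes j})$ for a random unitary $U$. For a positive integer $q$ with $n=jq\le d$,*
$$|\mathbb E\,Y^q|\le(\|T\|\,\|w\|)^q\Big/\binom dn .$$

We may replace $w$ by its traceless part. Averaging over $U$ is the orthogonal projection $\Pi$ onto the span of the $n!$ permutation operators [16], so $|\mathbb EY^q|\le\|\Pi T^{\otimes q}\|\,\|\Pi w^{\otimes q}\|$. The Gram matrix of these operators has eigenvalues $[d]_\nu$, where $\nu$ runs over the partitions of $n$. All are at least $d(d-1)\cdots(d-n+1)$.

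The inner product of $T^{\otimes q}$ with a permutation operator is a complete contraction of $q$ copies of $T$. It vanishes if some copy is contracted with itself. Otherwise its modulus is at most $\|T\|^q$, by Cauchy–Schwarz applied to one copy at a time. So $\|\Pi T^{\otimes q}\|^2\le\|T\|^{2q}/\binom dn$, and likewise for $w$. This proves (III).

We can now prove the upper bound in (c). Throughout, $d$ is large, and $K$ denotes a constant which may change from line to line. Generate $(B,P)$ as $(U,P_S)$, where $S$ is an independent uniform $k$-subset of $\{1,\dots,d\}$ and $P_S=\sum_{i\in S}u_iu_i^\dagger$. For a real function $h$ of mean zero, put
$$\xi_i=\mathbf 1_{i\in S}-p,\qquad Y_i(U)=\mathbb E_S[\xi_i\,h(P_S)] .$$
Since $\sum f_i=1$, every rule satisfies
$$\langle h,g\rangle=\mathbb E\sum_if_iY_i\le\mathbb E\max_i|Y_i| .\tag{4}$$
Let $g_j$ be the degree-$j$ part of $g$, so that $\operatorname{Var}g=\sum_{j\ge1}\|g_j\|^2$. Put $J=\lceil150L\rceil$, and note that $J=o(k)$.

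First take $j\le J$ and $h=g_j/\|g_j\|$. Since $h(P_S)=h(P_S-pI)$, each $Y_i$ has the form in (III), with $w_i=\mathbb E_S[\xi_i\operatorname{diag}(\xi)^{\otimes j}]$. Let $t$ be the size of the intersection of two independent copies of $S$, and let $\sigma=\mathbb Et=k^2/d$. The corresponding vectors $\xi$ have inner product $t-\sigma$. By symmetry among the indices,
$$d\,\|w_i\|^2=M_j:=\mathbb E(t-\sigma)^{j+1}.$$
Choose $q=2\lceil L/(2j)\rceil$, so that $L\le jq\le L+2j$. Then (4) and (III) give
$$\|g_j\|^2\le\Theta_j^2\,\|T\|^2M_j/d,\qquad \Theta_j=\Big(d\Big/\binom d{jq}\Big)^{1/q}.\tag{5}$$
Here $\Theta_j\le(KL/d)^j$ for all $j\le J$, and $\Theta_j\sim(L/d)^j$ for fixed $j$ by Stirling's formula. Also $\Pr[t=i]\le\mathbb E\binom ti\le\sigma^i/i!$, so for $\sigma\le1$,
$$M_j\le\sigma^{j+1}+\sum_{i\ge1}i^{j+1}\sigma^i/i! .\tag{6}$$

Suppose $k\le d^{1/4}$, so that $\sigma\le d^{-1/2}$. Then (6) gives $M_j\le(1+o(1))\sigma$ for fixed $j$. It also gives $M_j\le K^j\sigma$ for all $j\le J$, because $i^j\sigma^{i-1}\le(ie^{-(i-1)L/(2J)})^j\le K^j$. Since $\beta\to1$, (II) and (5) yield
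$$\|g_j\|^2\le(1+o(1))\,p^2\frac{(L^2/k)^j}{j!}\quad(j\text{ fixed}),\qquad \|g_j\|^2\le p^2\frac{(KL^2/k)^j}{j!}\quad(j\le J).$$
As $L^2/k$ is bounded, the sum over $j\le J$ is at most $(1+o(1))p^2(e^{L^2/k}-1)$.

Suppose instead $k>d^{1/4}$. We have $M_1=k^2(1-p)^2/(d-1)$, so (5) and the degree-one formula in (II) give
$$\|g_1\|^2\le(1+o(1))\,p(1-p)L^2/d .$$
For all $j$ we have $M_j\le K(j+1)!\,\sigma\max(1,\sqrt\sigma)^{j-1}$. For $\sigma\le1$ this follows from (6). For $\sigma\ge1$ it follows by taking $\theta=\pm\sigma^{-1/2}$ in $\mathbb Ee^{\theta(t-\sigma)}\le e^{\sigma\theta^2}$, which holds for $|\theta|\le1$ by comparison with the binomial law [17]. Since $\max(1,\sqrt\sigma)/k\le d^{-1/4}$, we obtain
$$\|g_j\|^2\le K\,\frac{pL^2}{d}\,(KL^2d^{-1/4})^{j-1}.$$
So the degrees $2\le j\le J$ contribute $o(pL^2/d)$.

It remains to bound the degrees above $J$, in both cases. Let $h$ have norm 1 and contain only those degrees. For fixed $U$, let $F$ be the projection of the function $S\mapsto h(P_S)$ onto the span of the $\xi_i$. The Gram matrix of the $\xi_i$ has largest eigenvalue $p(1-p)d/(d-1)\le p$. Thus (4) gives
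$$\langle h,g\rangle^2\le\mathbb E\sum_iY_i^2\le p\,\mathbb E\|F\|^2 .$$
Form $S'$ from $S$ by deleting $m=\lfloor k/8\rfloor$ random elements and then adding $m$ random elements from the $d-k+m$ now outside. This Markov operator is positive semidefinite. It multiplies each $\xi_i$ by $\frac{(k-m)(d-k)}{k(d-k+m)}\ge\frac12$. Hence
$$\langle h,g\rangle^2\le2p\,\mathbb E[h(P_S)h(P_{S'})].\tag{7}$$

Let $s=|S\setminus S'|$. Because $m/(d-k+m)\le1/9$, the probability that half or more of the deleted elements return is at most $2^m9^{-m/2}\le1/d$. So consider a fixed $s$ with $m/2\le s\le m$. Then $P_S$ and $P_{S'}$ share a random projector $Q$ of rank $k-s$. Their remainders are related by the orthogonal step on rank-$s$ projectors in $Q^\perp$, a space of dimension $d-k+s$.

Expand $X\mapsto h(Q+X)$ by degree in that space. Put $J_0=\lceil L\rceil$, and let $\Delta$ be the squared norm of the part of degree at most $J_0$, averaged over $Q$. Each box contributes a factor of modulus at most 1 to a nonzero eigenvalue in (I). Keeping a subdiagram of $J_0$ boxes shows that the orthogonal step has norm at most $((s+J_0)/(d-k))^{J_0}\le4^{-J_0}\le1/d$ on the higher degrees. For this $s$, the expectation in (7) is therefore at most $\Delta+1/d$.

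To bound $\Delta$, consider the step through rank $\lceil s/2\rceil$ in $Q^\perp$. Its eigenvalues are nonnegative, and are at least $4^{-J_0}$ in degrees up to $J_0$, since $J_0=o(s)$. Averaged over $Q$, its quadratic form is that of the step through rank $l=k-\lfloor s/2\rfloor\le39k/40$ in $\mathbb C^d$. On degrees above $J$, the latter step has norm at most $((l+J)/(k+J))^J\le e^{-J/50}$. Hence
$$\Delta\le4^{J_0}e^{-J/50}\le1/d .$$
By (7), $\sum_{j>J}\|g_j\|^2\le6p/d=o(pL^2/d)$. This proves (c).

Now let $k\le L^2$. We show that the rule then matters only through
$$a(x)=\mathbb E[f_1\mid u_1=x],$$
the chance that the ray $x$ is selected when it is present. We have $0\le a\le1$ and $\mathbb Ea=1/d$. Let $\bar g(P)$ be $k$ times the mean of $a$ over the rays in $P$.

For real $h$ of norm 1, put $\bar h(x)=\mathbb E[h(P)\mid x\in P]$ and $\widetilde Y_i=\mathbb E_S[h(P_S)\mid i\in S]-\bar h(u_i)$. Then
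$$\langle h,g-\bar g\rangle=p\,\mathbb E\sum_if_i\widetilde Y_i\le p\,(d\,\mathbb E\widetilde Y_1^2)^{1/2}.$$
Write $\mathbb E\widetilde Y_1^2$ using two independent sets $S,S'$ containing 1. They have a further common element with probability at most $k^2/d$. If they do not, then given $u_1$ we are applying the orthogonal step, for rank $k-1$ in dimension $d-1$, to a function of mean zero. By (I) its norm there is at most $(k-1)/(d-k)$. Thus $\mathbb E\widetilde Y_1^2\le3k^2/d$, and $\|g-\bar g\|\le2kp$.

Let $a_j$ be the degree-$j$ part of $a$. The two moves in (I), with $l=1$ and taken in the opposite order, multiply $a_j$ by at most $[1]_{(j)}/[k]_{(j)}=\binom{k+j-1}{j}^{-1}$. So $\|\bar g\|^2\le pR_k$, where
$$R_k=kd\sum_{j\ge0}\binom{k+j-1}{j}^{-1}\|a_j\|^2,$$
and consequently
$$\operatorname{Var}g/p\le\big(\sqrt{R_k}+2k^{3/2}d^{-1/2}\big)^2.\tag{8}$$

Regard $a$ as a function of the direction of a standard Gaussian vector $z\in\mathbb R^{2d}$. Let $N(r)=d\,\mathbb E[a(z)a(z')]$, where $z'$ is a copy of $z$ with correlation $r$. The harmonic polynomial $|z|^{2j}a_j$ has pure Hermite degree $2j$. Projecting onto it shows that the squared norm of $a$ in that Hermite degree is at least
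$$\|a_j\|^2\,\frac{(\mathbb E|z|^{2j})^2}{\mathbb E|z|^{4j}}\ \ge\ \Big(1-\frac{j^2}d\Big)\|a_j\|^2 .$$
Hermite degree $2j$ enters $N(r)$ with the factor $r^{2j}$. For $k\ge2$, the beta integral therefore gives
$$R_k\le(1+o(1))\,k(k-1)\int_0^1N(r)(1-r^2)^{k-2}\,d(r^2)+\text{tail},\tag{9}$$
where the tail comes from $j>d^{1/3}$. We have $d\|a\|^2\le1$, and $k/\binom{k+j-1}j$ is nonincreasing in $k$ for $j\ge1$. So the tail is $O(d^{-1/3})$ for $k\ge2$, and $O(1/d)$ for $k\ge4$.

We now use hypercontractivity, as was done on the Boolean cube in [12]. Nelson's inequality [18] states that $\mathbb E[a(z)a(z')]\le(\mathbb E\,a^{1+r})^{2/(1+r)}$, so
$$N(r)\le d^{-(1-r)/(1+r)}.\tag{10}$$
The integral in (9) is thus at most $d^{-\gamma((k-2)/L)}$. Since $\gamma$ is continuous on $[0,\infty]$, (8) gives the upper bound in (b) when $\kappa>0$ and $k\le L^2$. For $k>L^2$ it follows from (c), and for $\kappa=0$ it is trivial. This proves (b).

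For the constants in (a) we need one more restriction on $a$: a ray can be selected from a set only if the basis meets that set.

*(IV) For fixed $s>0$, a random basis meets a set $\Sigma$ of rays of measure $s/d$ with probability at most $1-e^{-s}+o(1)$, uniformly in $\Sigma$.*

We cut by one hyperplane at a time, following Klartag and Regev [19]. Let $\alpha_i$ be the density of $\Sigma$ among the rays orthogonal to $u_1,\dots,u_i$. This is a martingale, and it is the conditional probability that $u_{i+1}\in\Sigma$.

By (II) and (III), the $L^4$ norm of a degree-one function of a ray is at most $K$ times its $L^2$ norm. By Hölder's inequality, the degree-one part of a set of density $\alpha$ then has squared norm at most $K\alpha^{3/2}$. Applying the orthogonal step in dimension $n=d-i$, the next increment of the martingale has conditional variance at most
$$K(\alpha_i^{3/2}n^{-2}+\alpha_in^{-4}).$$
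Fix $0<\eta<1$. Stop at time $\lfloor(1-\eta)d\rfloor$, or earlier if $\alpha_i$ exceeds $(1+\eta)s/d$. The stopped martingale has variance $O(d^{-5/2})$, so by Chebyshev's inequality it stops early with probability $o(1)$. The first $\lfloor(1-\eta)d\rfloor$ rays therefore miss $\Sigma$ with probability at least
$$\big(1-(1+\eta)s/d\big)^{(1-\eta)d}-o(1)\ \ge\ e^{-s}-o(1).$$
The others meet it with probability at most $\eta s+o(1)$. Letting $\eta\to0$ proves (IV).

The selected ray lies in $\Sigma$ with probability $d\int_\Sigma a$, so (IV) bounds this quantity. (The same constraint appears in auction theory [20].) Let $b(s)$ be the decreasing rearrangement of $a$ with respect to $d$ times the uniform measure, extended by zero for $s>d$. Then $\int b=1$ and $b\le\min(1,1/s)$.

Take any sequence of rules with $d\to\infty$. By Helly's theorem we may pass to a subsequence on which $b\to b_\infty$ almost everywhere. By (IV),
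$$\int_0^sb_\infty\le\int_0^sb_*\quad\text{for all }s,\qquad b_*(s)=e^{-s}.$$
Writing a decreasing function as a mixture of indicators of intervals, we get, in $L^2(0,\infty)$,
$$\langle b_\infty,\phi\rangle\le\langle b_*,\phi\rangle\quad\text{for all nonincreasing }\phi\ge0 .\tag{11}$$
For $k=1$, dominated convergence and two applications of (11) give
$$R_1=\int b^2\to\langle b_\infty,b_\infty\rangle\le\langle b_*,b_*\rangle=\tfrac12 .$$

For fixed $k\ge2$ we use Borell's theorem [21]. It states that, among pairs of sets with given Gaussian measures, nested parallel half-spaces maximise the probability that $z$ lies in the first and $z'$ in the second. Applied to the level sets of $a$, it gives
$$N(r)\le d\,\mathbb E\big[b(s(Z))\,b(s(Z'))\big].$$
Here $Z,Z'$ are standard normal variables with correlation $r$, and $s(Z)$ is $d$ times the normal tail probability beyond $Z$.

Put $r^2=1-\theta/L$. When $s(Z)=s$ is fixed, $Z^2\sim2L$. Writing $Z'=rZ-\sqrt{\theta/L}\,\zeta$ with $\zeta$ standard normal, the normal tail asymptotics give $s(Z')\to se^{\theta+\sqrt{2\theta}\zeta}$. The range $s>s_0$ contributes at most $b(s_0)\int b\le1/s_0$. Using bounded convergence on the remaining range and letting $s_0\to\infty$, we obtain for each $\theta>0$
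$$\limsup N(r)\le\langle b_\infty,\Omega_\theta b_\infty\rangle,\qquad (\Omega_\theta\phi)(s)=\mathbb E\,\phi\big(se^{\theta+\sqrt{2\theta}\zeta}\big).$$
The operator $\Omega_\theta$ preserves nonincreasing functions. It multiplies $s^{-1/2+iy}$ by $e^{-\theta(y^2+1/4)}$, so it is self-adjoint. Two applications of (11), followed by Plancherel's theorem, give
$$\limsup N(r)\le\langle b_*,\Omega_\theta b_*\rangle=\frac12\int_{-\infty}^\infty\frac{e^{-\theta(y^2+1/4)}}{\cosh\pi y}\,dy .$$
By (10), $N(r)\le e^{-\theta/4}$, so we may take the upper limit inside (9):
$$\limsup L^{k-1}R_k\le k(k-1)\int_0^\infty\theta^{k-2}\langle b_*,\Omega_\theta b_*\rangle\,d\theta=c_k .$$
With (8), this proves (a) for fixed $k$. Finally, the monotonicity noted after (9) gives $R_k\le R_2+k/d$ for $k\ge2$. The uniform bound in (a) follows from (8) for $k\le L^2$, and from (c) for larger $k$. The proof is complete.

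Does finite precision change any of this? In Kent's theory an apparatus set to $B$ actually measures a nearby basis from the dense set, chosen by some mechanism which may depend on $B$ and on $\lambda$. It reports one of the $d$ outcomes of $B$. Provided only that these reports have probabilities depending measurably on the setting, this is a rule. No continuity was assumed above, so we have the following.

*Inequality (1), and the upper bounds (a)–(c), hold in every finite-precision theory, whatever the dense set, the truth values and the precision.*

This sharpens the observation in [5] that true and false projectors lie arbitrarily close together. For $k=d/2$, the two approximations to $P$ which the theory actually uses have opposite truth values with probability at least
$$\frac12-(1+o(1))\frac{(\ln d)^2}{2d}.$$
In particular, if Winter's bound [9] on the probability of disagreement is imposed on projectors of every rank, no tolerance below $1/2$ can be met in all dimensions.

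The bounds cannot be improved by also demanding the quantum probabilities. For a state $\omega$, select the ray which minimises
$$\frac{\tau_i}{\langle u_i,\omega u_i\rangle},\qquad \tau_i=-\ln(1-e^{-X_i}).$$
This is a variant of the Wiener–Siegel construction [22]. The $\tau_i$ are independent exponential variables, so the Born rule holds exactly. For $\omega=I/d$ this is the nearest-ray rule, which attains (a)–(c).

When $k/L^2\to\infty$ it is asymptotically optimal in every state. Indeed, the selected $\tau_i$ has mean $\mathbb E\sum_i\langle u_i,\omega u_i\rangle^2\le2/(d+1)$, and $X_i\ge-\ln\tau_i$. Jensen's inequality gives $\mathbb EX_*\ge L-\ln2$, and (3) applies.

To put this theory in Kent's form, take a countable dense family of bases, no two of which share a nontrivial projector [3], and assign truth values in each by the rule just given. Let the apparatus use the first member of the family within $\varepsilon$ of its setting. For almost every $(\psi,B)$ the minimum is strict, so the selection is constant near $B$. By bounded convergence, the correlation tends to that of the exact rule as $\varepsilon\to0$.

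The link with nonlocality emphasised in [5] also becomes quantitative. Let two observers share a maximally entangled state, one measuring $B$ and the other the complex conjugate of $C$. Quantum mechanics gives $v_B=v_C$ with certainty. If each observer's effect for the value 1 is within $\varepsilon$ of the ideal one in operator norm, they disagree with probability at most $2\varepsilon$. Every local theory obeys (1), so with $k=d/2$ any fixed $\varepsilon<1/4$ gives a violation in large dimension. The ratio of the ideal quantum correlation to the best local one is asymptotic to $d/(\ln d)^2$. This is the same order as the violation in [12]; here the constant is exact and the quantum correlation is perfect.

None of this contradicts the statement that each projector in Kent's dense set has a single value. It determines how much of that value can be attributed to the observable the experimenter intended to measure. In high dimension a ray found true stays true under a random change of context at most about half the time, and a projector with $2\le k\le d-2$ keeps its value asymptotically no more often than chance. We have not found $\rho(d,k)$ exactly in finite dimension, and for $1\ll k\ll(\ln d)^2$ we have determined only its exponent.

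---

¹ This is no restriction on the theory. If an apparatus responds to the order or the phases of the list, present each basis in a random order with random phases. The averaged response is a rule.
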